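\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Size}{\mathrm{Size}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\oneMedian}{\textsc{$1$-Median}}
\newcommand{\onezC}{\textsc{$(1,z)$-Clustering}}

\title{Optimal Coresets for $1$-Median and Power Means in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal size of an $\eps$-coreset for Euclidean \oneMedian{} up to an absolute constant factor, for all $d$ and $\eps$ simultaneously. With $L=\ln(1/\eps)$, the size is $\Theta(\eps^{-d/(d+1)})$ for $d\le L$, it is $\Theta(\eps^{-1}\sqrt{(d/L)\ln(e+d/L)})$ for $L\le d\le\eps^{-2}$, and it is $\Theta(\eps^{-2})$ beyond that. Nearly tight bounds were known for constant $d$ and for unrestricted $d$, with a polynomial gap in between. Our formula settles the $\Omega(\sqrt d/\eps)$ lower bound conjectured by Huang, Huang, Huang and Wu for $d\le\eps^{-2}$: it holds exactly when $d\ge\eps^{-\Omega(1)}$, and it holds up to a factor $\sqrt L$ whenever $d\ge L$. We prove equally sharp bounds for every power $z\ge1$ of the distance. Finally, we show that the $\eps^{-2}$ barrier is specific to subsets. If a coreset may use points outside the dataset, then $\tilde O(\eps^{-3/2})$ positively weighted points suffice for \oneMedian{} in any dimension.
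\end{abstract}

\section{Introduction}

A coreset is a small weighted summary of a dataset on which every candidate solution has nearly its original cost. Coresets for clustering have been studied since \cite{HM04}, and the central theoretical problem is to find their optimal size. This paper treats the most basic case, that of a single center in Euclidean space. It includes the geometric median, the mean, and the higher power means.

This case is understood at two extremes. For \oneMedian, the optimal size is $\tilde\Theta(\eps^{-d/(d+1)})$ when the dimension $d$ is a constant~\cite{AS24}, and $\tilde\Theta(\eps^{-2})$ when $d$ is unrestricted~\cite{CSS21,CLSS22,HHLX26}. Neither result explains how the size depends on $d$. For instance, at $d=1/\eps$ the known bounds are about $\eps^{-1}$ and $\eps^{-3/2}$. This leads to the following question.

\begin{question}\label{q:main}
How many points does an $\eps$-coreset for a single center need, as a joint function of $d$ and $\eps$?
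\end{question}

\subsection{Problem Definitions and Previous Results}

\paragraph{Euclidean \onezC.}
Fix a real number $z\ge1$. The cost of a center $c\in\R^d$ for a finite dataset $P\subset\R^d$ is
\[
\cost_z(P,c):=\sum_{p\in P}\|p-c\|^z .
\]
The case $z=1$ is \oneMedian.

\begin{definition}[\bf $\eps$-Coreset]\label{def:coreset}
An $\eps$-coreset of $P$ is a subset $S\subseteq P$ with weights $w:S\to\R_{\ge0}$ such that
\begin{equation}\label{eq:coreset}
\forall c\in\R^d,\qquad \sum_{p\in S}w(p)\|p-c\|^z\in(1\pm\eps)\cdot\cost_z(P,c).
\end{equation}
We write $\Size_z(d,\eps)$ for the least $N$ such that every finite $P\subset\R^d$ has an $\eps$-coreset with at most $N$ points.
\end{definition}

Huang, Huang, Huang and Wu~\cite{HHHW23} began the systematic study of small dimensions. For $d=z=1$ they gave size $\tilde O(\eps^{-1/2})$, nearly matching the lower bound of~\cite{BBH20}. For general $d$ they gave size $\tilde O(\sqrt d/\eps)$ and conjectured a lower bound of $\Omega(\sqrt d/\eps)$ for $2\le d\le\eps^{-2}$. They also asked for sharp bounds for general $z$, even on the line. Afshani and Schwiegelshohn~\cite{AS24} showed that the conjectured bound fails for constant $d$. For growing $d$, the lower bounds we know of are $\eps^{-1+o(1)}$, inherited from constant dimension, and $\Omega(d)$, from an orthonormal basis~\cite{CLSS22}.

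\subsection{Our Results}

We answer Question~\ref{q:main} for every $z$, without logarithmic slack. Throughout, $\eps\in(0,1/2]$. The symbols $O,\Omega,\Theta,\lesssim,\gtrsim$ and the letter $C$ hide constants that depend only on $z$. Put
\begin{equation}\label{eq:rho}
L:=\ln\frac1\eps,\qquad \Lambda:=\ln\Big(e+\frac dL\Big),\qquad
\rho:=\eps^{1/(d+z)}\sqrt{\frac{\Lambda}{\min\{d,L\}}},\qquad
N^\star:=\frac{\sqrt d\,\rho^z}{\eps}.
\end{equation}

\begin{theorem}[\bf Optimal coreset size]\label{thm:main}
For all $d\ge1$ and $\eps\in(0,1/2]$, we have $\Size_z(d,\eps)=\Theta(F_z(d,\eps))$, where
\[
F_z(d,\eps):=\begin{cases}
\min\{\eps^{-2},\,N^\star\}&\text{if $z$ is not an even integer},\\
\min\{\eps^{-2},\,\sqrt d/\eps,\,d^{z/2}\}&\text{if $z$ is an even integer}.
\end{cases}
\]
\end{theorem}

The upper bound is Theorem~\ref{thm:upper} and the lower bound is Theorem~\ref{thm:lower}. Table~\ref{tab:results} shows the case $z=1$.

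\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.45}
\caption{Coreset sizes for \oneMedian{} in $\R^d$, with $L=\ln(1/\eps)$. In the last row the coreset may use points outside the dataset.}\label{tab:results}
\begin{tabular}{|c|c|c|c|}
\hline
Dimension & Known Upper Bound & Known Lower Bound & Our Results\\\hline
$d=O(1)$ & $\tilde O(\eps^{-d/(d+1)})$ \cite{HHHW23,AS24} & $\tilde\Omega(\eps^{-d/(d+1)})$ \cite{AS24} & $\Theta(\eps^{-d/(d+1)})$\\\hline
$\omega(1)\le d\le L$ & $\tilde O(\sqrt d/\eps)$ \cite{HHHW23} & $\eps^{-1+o(1)}$ \cite{AS24} & $\Theta(\eps^{-d/(d+1)})$\\\hline
$L\le d\le\eps^{-2}$ & $\tilde O(\sqrt d/\eps)$ \cite{HHHW23} & $\eps^{-1+o(1)}+\Omega(d)$ \cite{AS24,CLSS22} & $\Theta\big(\frac1\eps\sqrt{\frac dL\ln(e+\frac dL)}\big)$\\\hline
$d\ge\eps^{-2}$ & $\tilde O(\eps^{-2})$ \cite{CSS21} & $\Omega(\eps^{-2})$ \cite{CLSS22} & $\Theta(\eps^{-2})$\\\hline
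any $d$ & $\tilde O(\eps^{-2})$ \cite{CSS21} & --- & $O(\eps^{-3/2}\sqrt L)$\\\hline
\end{tabular}
\end{table}

For $d\le L$, the bound $\eps^{-d/(d+1)}$ holds with no further factor depending on $d$. For $L\le d\le\eps^{-2}$, the ratio of the true size to the conjectured size $\sqrt d/\eps$ is $\Theta(\sqrt{\Lambda/L})$. This ratio is bounded below exactly when $d\ge\eps^{-\Omega(1)}$. For a general power $z$ that is not an even integer, the size for $d\le L$ is $\Theta(d^{(1-z)/2}\eps^{-d/(d+z)})$. In particular, it is $\Theta(\eps^{-1/(z+1)})$ on the line.

Coresets are often allowed to contain points outside $P$, such as the bucket means in~\cite{HHHW23}. We show that this freedom gives a polynomial saving in high dimension: $O(\eps^{-3/2}\sqrt L)$ positively weighted points always suffice for \oneMedian{} (Theorem~\ref{thm:free}), while subsets need $\Omega(\eps^{-2})$. There is no conflict with the lower bounds of~\cite{CLSS22,HHHW23} for arbitrary points, whose proofs use at least two centers.

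Our upper bounds are existence results. We make no claim about running time.

\subsection{Technical Overview}

\paragraph{Where the Formula Comes From.}
A stereographic projection turns the problem into one with additive error on the sphere. This replaces the usual decomposition into rings and loses no logarithm. The function $\|p-c\|^z$ is a mixture of Gaussians of all widths. A set of $N^\star$ points has enough freedom to match many polynomial moments, and these moments essentially cancel the Gaussians wider than $\rho$. The narrower Gaussians have total weight about $\rho^z$. We show that they can be balanced with discrepancy $O(\sqrt d)$. So $N$ points give error $\sqrt d\rho^z/N$.

Matching moments on cells is familiar from the approximation of zonoids~\cite{Mat96}. Combining Hilbert space factorizations with discrepancy follows~\cite{PT18,KL19}, and chaining was added to that approach in~\cite{BR23}.

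\paragraph{Only Centers Near the Data Matter.}
Chaining over all centers at resolution $\rho$ would lose a factor $\sqrt{\log(1/\rho)}$. We avoid this with a commutator inequality (Lemma~\ref{lem:commutator}). It says that a kernel matrix becomes concentrated on nearby pairs once its large eigenvalues are truncated. Hence, after we impose a few more linear constraints, a center at distance $\Delta\rho$ from the data sees a signal of size only $O(1/\Delta)$. The remaining centers lie in $N$ small balls, which partial coloring can afford.

\paragraph{Hardness Result: Interacting Simplices.}
Far-apart simplices give the $\Omega(\sqrt d/\eps)$ lower bound for kernel density estimates~\cite{PT18}. That argument does not apply to distances, since separating the simplices inflates the cost. We must pack simplices of radius $\rho$ into the unit ball, where they interact strongly.

We put the positions of the simplices and their vertices in orthogonal subspaces, and query with pairs of opposite sign vectors. The difference of the two errors is then exactly linear in the signs. Its coefficient matrix is definite on a large subspace, so the interactions cannot cancel the error. Opposite queries also appear in~\cite{HHLX26}, products with all sign vectors appear in~\cite{LN23}, and the use of positivity goes back to Alexander~\cite{Ale90}.

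\paragraph{Using Points Outside the Dataset.}
We refine the greedy dimension reduction of Sohler and Woodruff~\cite{SW18}. For one center, a subspace of dimension $\tilde O(1/\eps)$ suffices, provided it contains certain regression directions that remove the first-order error. We then apply the subset bound in this dimension and lift the result back.

\subsection{Other Related Work}

\paragraph{Coresets for Several Centers.}
For $k$ centers and unrestricted dimension, the optimal size is known up to polylogarithmic factors~\cite{CLSS22,HLW24,HHLX26}. Bounds for $k\ge2$ in small dimensions are given in~\cite{HHHW23}. We do not treat that case.

\paragraph{Other Summaries.}
Weaker guarantees for the geometric median can be obtained by uniform sampling~\cite{CKP26}. Discrepancy bounds for kernel density estimates are studied in~\cite{PT18,KL19,Tai22,BR23}.

\section{Optimal Coreset Upper Bound}\label{sec:upper}

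\begin{theorem}[\bf Coreset upper bound]\label{thm:upper}
For all $z\ge1$, $d\ge1$ and $\eps\in(0,1/2]$, we have $\Size_z(d,\eps)\lesssim F_z(d,\eps)$.
\end{theorem}

\subsection{Useful Notations and Facts}

\paragraph{Reduction to the sphere.}
Let $\Sph^d\subset\R^{d+1}$ be the unit sphere. Measures on $\Sph^d$ are always finitely supported probability measures. We call $\nu$ an \emph{$\eps$-approximation} of $\mu$ if
\[
\forall c\in\Sph^d,\qquad \Big|\int\|p-c\|^z\,d(\mu-\nu)(p)\Big|\le\eps .
\]

\begin{lemma}[\bf Reduction to the sphere]\label{lem:stereo}
For each finite $P\subset\R^d$ with $|P|\ge2$, there is a measure $\mu$ on $\Sph^d$ with the following property. Every $\eps$-approximation $\nu$ of $\mu$ that has no atom at the north pole yields a nonnegatively weighted set $S\subset\R^d$, with one point per atom, satisfying~\eqref{eq:coreset} with error $O(\eps)$. The north pole is not an atom of $\mu$. If $\nu$ is supported on atoms of $\mu$, then $S\subseteq P$.
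\end{lemma}

\begin{proof}
Let $n=|P|$. Translate and scale $P$ so that $0$ is an optimal center and $\cost_z(P,0)=n$. Put $\omega(p)=\sqrt{1+\|p\|^2}$. We have $\cost_z(P,c)\ge n$ and $\|c\|^z\le2^{z-1}(\|p\|^z+\|p-c\|^z)$. Therefore
\[
\cost_z(P,c)\gtrsim n\,\omega(c)^z,\qquad T:=\sum_{p\in P}\omega(p)^z\lesssim n .
\]
The map $p\mapsto\hat p=(2p,\|p\|^2-1)/\omega(p)^2$ is a bijection from $\R^d$ onto $\Sph^d$ minus the north pole. It satisfies
\[
\|p-c\|=\tfrac12\,\omega(p)\omega(c)\|\hat p-\hat c\|.
\]
Set $\mu(\hat p)=\omega(p)^z/T$ for $p\in P$. For each atom $\hat p$ of $\nu$, give $p$ the weight $T\nu(\hat p)/\omega(p)^z$. The error at $c$ is at most $\eps T\,2^{-z}\omega(c)^z\lesssim\eps\cdot\cost_z(P,c)$.
\end{proof}

Replacing $\eps$ by $\eps/C$ changes $F_z$ by a constant factor. So it is enough to prove the following statement.

\begin{theorem}[\bf Approximation on the sphere]\label{thm:sphere}
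Every measure $\mu$ on $\Sph^d$ has $\eps$-approximations, supported on atoms of $\mu$, of each of the following sizes:
\begin{enumerate}
\item $O(\eps^{-2})$;
\item $O(\sqrt d/\eps)$;
\item $O(N^\star)$, if $z$ is not an even integer;
\item $O(d^{z/2})$, if $z$ is an even integer.
\end{enumerate}
\end{theorem}

\paragraph{Two expansions of the distance.}
The binomial series gives $(2-2s)^{z/2}=\sum_{j\ge0}b_js^j$ on $[-1,1]$, with $|b_j|\lesssim(j+1)^{-3/2}$. For $p,c\in\Sph^d$, put $u(p)=(|b_j|^{1/2}p^{\otimes j})_{j\ge0}$ and $v(c)=(\operatorname{sgn}(b_j)|b_j|^{1/2}c^{\otimes j})_{j\ge0}$. Then
\begin{equation}\label{eq:tensor}
\|p-c\|^z=\langle u(p),v(c)\rangle,\qquad \|u(p)\|,\|v(c)\|\lesssim1,\qquad \|v(c)-v(c')\|^2\lesssim\|c-c'\|.
\end{equation}
The last bound holds because $\|c^{\otimes j}-c'^{\otimes j}\|^2\le\min\{4,\,j\|c-c'\|^2\}$.

If $z$ is not an even integer, the classical formula for the Gamma function at negative arguments gives, for $D\ge0$,
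\begin{equation}\label{eq:mixture}
D^{z/2}=\kappa\int_0^\infty\Big(e^{-tD}-\sum_{i=0}^{\lfloor z/2\rfloor}\frac{(-tD)^i}{i!}\Big)\frac{dt}{t^{1+z/2}},\qquad \kappa:=\frac1{\Gamma(-z/2)}\ne0 .
\end{equation}
When $D=\|p-c\|^2+\alpha$, the subtracted terms are polynomials in $p$ of degree at most $z$.

Let $\xi$ be a standard Gaussian vector and let $\phi_t(p)=\exp(\mathrm i\sqrt{2t}\langle\xi,p\rangle)$. We view $\phi_t(p)$ as a unit vector of the real Hilbert space $\mathcal H$ of complex square-integrable functions of $\xi$. Then $\langle\phi_t(p),\phi_t(c)\rangle=e^{-t\|p-c\|^2}$. In particular, Gaussian kernels are positive semidefinite.

\paragraph{Useful discrepancy results.}
For a subspace $E\subseteq\R^N$, let $\Pi_E$ be the orthogonal projection onto $E$, and let $\gamma_E$ be the standard Gaussian measure on $E$.

\begin{theorem}[\bf Partial coloring in a subspace {\cite[Lemma 9]{Rot17}}]\label{thm:rothvoss}
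There are absolute constants $\delta>0$ and $N_0\ge1/\delta$ with the following property. Let $N\ge N_0$, let $E\subseteq\R^N$ have codimension at most $5\delta N$, and let $T\subseteq E$ be closed, symmetric and convex with $\gamma_E(T)\ge e^{-5\delta N}$. Then some $x\in T\cap[-1,1]^N$ has $\Omega(N)$ coordinates in $\{-1,1\}$.
\end{theorem}

We fix this $\delta$ for the rest of the section. Call a set $\calA\subseteq\R^N$ \emph{tame on $E$} if $\Pi_E\calA$ lies in the ball $B(0,C)$ and, for every $s\in(0,1]$, can be covered by $N(C/s)^{Cd}$ balls of radius $s$. Tameness passes to subspaces of $E$ and to the union of two sets.

\begin{lemma}[\bf Tame sets have small discrepancy]\label{lem:tame}
Let $N\ge N_0$, and let $\calA$ be tame on a subspace $E$ of codimension at most $5\delta N$. Then some $x\in E\cap[-1,1]^N$ has $\Omega(N)$ coordinates equal to $-1$ and satisfies $|\langle x,a\rangle|\lesssim\sqrt d$ for all $a\in\calA$.
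\end{lemma}

\begin{proof}
For $j\ge0$, let $\calA_j$ be a maximal $2^{-j}$-separated subset of $\Pi_E\calA$, so that $|\calA_j|\le Ne^{C(j+1)d}$. Put $\calA_{-1}=\{0\}$. A \emph{link of level $j$} is the difference between a point of $\calA_j$ and a fixed nearest point of $\calA_{j-1}$. It has length $O(2^{-j})$.

Let $T$ be the set of $x\in E$ with $|\langle x,v\rangle|\le C_1\sqrt{(j+1)d}\,\|v\|$ for every $j$ and every link $v$ of level $j$. By \v{S}id\'ak's lemma~\cite{Sid67}, the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Hence, for a large constant $C_1$,
\[
\gamma_E(T)\ge\exp\Big(-2\sum_{j\ge0}|\calA_j|\,e^{-C_1^2(j+1)d/2}\Big)\ge e^{-5\delta N}.
\]
Every point of $\calA_j$ is a sum of links, one of each level $0,\dots,j$. The union of the sets $\calA_j$ is dense in $\Pi_E\calA$. So for $x\in T$ and $a\in\calA$ we get $|\langle x,a\rangle|\lesssim\sum_j2^{-j}\sqrt{(j+1)d}\lesssim\sqrt d$. Apply Theorem~\ref{thm:rothvoss}, and replace $x$ by $-x$ if necessary.
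\end{proof}

\begin{fact}\label{fact:hilbert}
Let $u_1,\dots,u_N$ be vectors of norm $O(1)$ in a Hilbert space. There is a subspace $E\subseteq\R^N$ of codimension at most $\delta N$ such that $\|\Pi_E(\langle u_i,v\rangle)_{i\le N}\|\lesssim\|v\|$ for all $v$.
\end{fact}

\begin{proof}
The Gram matrix of the $u_i$ has trace at most $CN$. So at most $\delta N$ of its eigenvalues exceed $C/\delta$. Let $E$ be spanned by the other eigenvectors. Then $\|\sum_ix_iu_i\|\lesssim\|x\|$ for all $x\in E$, which is the claim.
\end{proof}

\subsection{Balancing the Narrow Gaussians}

Consider the positive semidefinite kernel
\[
K(p,c):=\int_1^\infty e^{-t\|p-c\|^2}\frac{dt}{t^{1+z/2}}
\]
on $\R^{d+1}$. It has a feature map $\psi$ with $\|\psi(p)\|^2=2/z\le2$ and
\begin{equation}\label{eq:holder}
\|\psi(c)-\psi(c')\|^2\le2\int_0^\infty\big(1-e^{-t\|c-c'\|^2}\big)\frac{dt}{t^{3/2}}\lesssim\|c-c'\| .
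\end{equation}
The next lemma is the key step of the upper bound.

\begin{lemma}[\bf Truncated kernel matrices are local]\label{lem:commutator}
Take finitely many points $q_i\in\R^{d+1}$ and reals $b_i$, and let $G_{ij}=b_ib_jK(q_i,q_j)$. For $A>0$, obtain $H$ from $G$ by replacing each eigenvalue $\lambda$ with $\min\{\lambda,A\}$. Then
\[
\sum_{i,j}H_{ij}^2\,\|q_i-q_j\|^2\le A\sum_ib_i^2 .
\]
\end{lemma}

\begin{proof}
Let $X$ be the diagonal matrix that lists one coordinate of the points $q_i$, and write $[X,G]=XG-GX$. Take a common orthonormal eigenbasis of $G$ and $H$, with eigenvalues $\lambda_u$ and $h_u$, and let $\tilde X$ be $X$ in this basis. The map $\lambda\mapsto\min\{\lambda,A\}$ is nondecreasing and $1$-Lipschitz. Hence
\[
\|[X,H]\|_F^2=\sum_{u,v}\tilde X_{uv}^2(h_u-h_v)^2\le\sum_{u,v}\tilde X_{uv}^2(\lambda_u-\lambda_v)(h_u-h_v)=\langle[X,G],[X,H]\rangle_F .
\]
Return to the original basis and sum over the $d+1$ coordinates. This gives
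\[
\sum_{i,j}H_{ij}^2\|q_i-q_j\|^2\le\sum_{i,j}\|q_i-q_j\|^2G_{ij}H_{ij}.
\]
Integration by parts shows that
\[
\|p-c\|^2K(p,c)=e^{-\|p-c\|^2}-\Big(1+\frac z2\Big)\int_1^\infty e^{-t\|p-c\|^2}\frac{dt}{t^{2+z/2}} .
\]
So the matrix $(\|q_i-q_j\|^2G_{ij})_{ij}$ equals $G_1-G_2$, where $G_1,G_2\succeq0$ and $\tr G_1=\sum_ib_i^2$. Since $0\preceq H\preceq AI$, we conclude that $\tr((G_1-G_2)H)\le A\tr G_1$.
\end{proof}

\begin{lemma}[\bf The kernel $K$ is tame]\label{lem:singular}
Let $p_1,\dots,p_N\in\R^{d+1}$ and $a\in[0,1]^N$, and put $k_c=(a_iK(p_i,c))_{i\le N}$. The set $\{k_c:c\in\R^{d+1}\}$ is tame on a subspace of codimension at most $3\delta N$.
\end{lemma}

\begin{proof}
Let $\Delta(c)=\min_i\|p_i-c\|$ and $A=4/\delta$. We first treat a fixed probability distribution $\pi$ on finitely many centers.

Apply Lemma~\ref{lem:commutator} to the data points, with $b_i=a_i$, together with these centers, with $b_c=\sqrt{N\pi(c)}$. The squares of these coefficients sum to at most $2N$. Thus $\tr G\le4N$, and $G-H$ has rank at most $4N/A=\delta N$. Let $E_\pi$ be the space of all $x\in\R^N$ whose extension by zeros lies in the kernel of $G-H$. For $x\in E_\pi$, row $c$ of this condition reads
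\[
\sqrt{N\pi(c)}\,\langle x,k_c\rangle=\sum_{i\le N}H_{ci}x_i .
\]
Hence $N\pi(c)\|\Pi_{E_\pi}k_c\|^2\le\sum_{i\le N}H_{ci}^2$. Multiply by $\Delta(c)^2\le\|p_i-c\|^2$ and sum over $c$. By Lemma~\ref{lem:commutator},
\[
\sum_c\pi(c)\,\Delta(c)^2\,k_c^\top\Pi_{E_\pi}k_c\le2A .
\]

Next we remove the dependence on $\pi$. The matrix $\Pi_{E_\pi}$ belongs to the compact convex set $\mathcal Q=\{Q:0\preceq Q\preceq I,\ \tr(I-Q)\le\delta N\}$. By the minimax theorem, for each finite set of centers there is one $Q\in\mathcal Q$ with $\Delta(c)^2k_c^\top Qk_c\le2A$ for all of them. By compactness, one $Q$ works for all $c\in\R^{d+1}$. The eigenvectors of $Q$ with eigenvalue at least $1/2$ span a subspace of codimension at most $2\delta N$. The projection onto this subspace is at most $2Q$.

Let $E$ be the intersection of this subspace with the one from Fact~\ref{fact:hilbert} for $u_i=a_i\psi(p_i)$. Using~\eqref{eq:holder}, we obtain
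\[
\|\Pi_Ek_c\|\lesssim\min\{1,1/\Delta(c)\},\qquad \|\Pi_E(k_c-k_{c'})\|\lesssim\|c-c'\|^{1/2}.
\]
Fix $s\in(0,1]$. All centers with $\Delta(c)\ge C/s$ are mapped into $B(0,s)$. The other centers lie in $N$ balls of radius $C/s$, and each of these has an $(s^2/C)$-net of size $(C/s^3)^{d+1}$. This proves tameness.
\end{proof}

\subsection{One Round of Size Reduction}

\begin{lemma}[\bf Partial colorings for distances]\label{lem:round}
Let $N\ge N_0$, $p_1,\dots,p_N\in\Sph^d$ and $a\in[0,1]^N$. There is an $x\in[-1,1]^N$ with $\Omega(N)$ coordinates equal to $-1$ such that $\sum_ix_ia_i=0$ and
\begin{equation}\label{eq:round}
\max_{c\in\Sph^d}\Big|\sum_ix_ia_i\|p_i-c\|^z\Big|\lesssim\sqrt d .
\end{equation}
Suppose in addition that $z$ is not an even integer, that $\ell\ge z$ is an integer, and that $J$ balls of radius $\theta$ cover $\Sph^d$, where $J\binom{d+1+\ell}{\ell}\le\delta N$. Then the right side of~\eqref{eq:round} can be replaced by $\sqrt d\,(\theta/\sqrt\ell)^z$.
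\end{lemma}

\begin{proof}
For the first claim, apply Fact~\ref{fact:hilbert} to $u_i=a_iu(p_i)$. By~\eqref{eq:tensor}, the vectors $(a_i\|p_i-c\|^z)_i$ form a tame set on the resulting subspace. Add the constraint $\sum_ix_ia_i=0$ and apply Lemma~\ref{lem:tame}.

For the second claim, assign each $p_i$ to a ball that contains it. Let $E_0$ be the space of all $x$ such that, for every ball, $\sum x_ia_iq(p_i)=0$ for all polynomials $q$ of degree at most $\ell$. Here the sum runs over the points assigned to that ball. The codimension of $E_0$ is at most $\delta N$. For $x\in E_0$ we have $\sum_ix_ia_i=0$, and~\eqref{eq:mixture} gives
\begin{equation}\label{eq:split}
\sum_ix_ia_i\|p_i-c\|^z=\kappa\int_0^\infty\sum_ix_ia_ie^{-t\|p_i-c\|^2}\frac{dt}{t^{1+z/2}} .
\end{equation}
Put $j=\ell+1$ and $t_0=j/(4e^3\theta^2)$. We split the integral at $t_0$.

The part $t\ge t_0$ equals $t_0^{-z/2}\sum_ix_ia_iK(\sqrt{t_0}\,p_i,\sqrt{t_0}\,c)$. By Lemma~\ref{lem:singular}, the coefficient vectors of these sums form a tame set on a subspace of codimension at most $3\delta N$.

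For the part $t<t_0$, let $r_t(p_i)$ be $\phi_t(p_i)$ minus its Taylor polynomial of degree $\ell$ about the center of the ball of $p_i$. The Taylor remainder of $e^{\mathrm is}$ has modulus at most $|s|^j/j!$. The $2j$-th moment of a standard Gaussian is at most $2^jj!$. So
\[
\|r_t(p_i)\|^2\le\frac{(4t\theta^2)^j}{j!}\le\Big(\frac{4et\theta^2}{j}\Big)^j=e^{-2j}(t/t_0)^j .
\]
Work in the space of $\mathcal H$-valued functions on $(0,t_0)$ with the measure $(t/t_0)^{(j-z)/2}\,dt/t$. Its total mass is $2/(j-z)\le2$. Define
\[
u_i(t)=a_ie^{j}(t/t_0)^{-j/2}\,r_t(p_i),\qquad v_c(t)=e^{-j}\phi_t(c).
\]
The Taylor polynomials cancel for $x\in E_0$. Hence the part $t<t_0$ of the integral equals $t_0^{-z/2}\sum_ix_i\langle u_i,v_c\rangle$. Moreover, $\|u_i\|,\|v_c\|\le\sqrt2$ and
\[
\|v_c-v_{c'}\|\le2e^{-j}\sqrt{t_0}\,\|c-c'\|\lesssim\|c-c'\|/\theta .
\]
So $\{v_c:c\in\Sph^d\}$ can be covered by $J(C/s)^{d+1}$ balls of radius $s$, for $s\le1$. Since $J\le N$, Fact~\ref{fact:hilbert} shows that the vectors $(\langle u_i,v_c\rangle)_i$ form a tame set on a subspace of codimension at most $\delta N$.

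Apply Lemma~\ref{lem:tame} to the union of the two tame sets, on the intersection of the three subspaces. It bounds~\eqref{eq:split} by $O(\sqrt d\,t_0^{-z/2})$, as required.
\end{proof}

\begin{lemma}[\bf Choice of parameters]\label{lem:parameters}
Either $\rho\gtrsim1$, or there are an integer $\ell\ge z$ and a cover of $\Sph^d$ by $J$ balls of radius $\theta$ such that $\theta/\sqrt\ell\lesssim\rho$ and $J\binom{d+1+\ell}{\ell}\lesssim N^\star$.
\end{lemma}

\begin{proof}
For $\theta\le1$, a volume comparison in the shell between radii $1\pm\theta/2$ gives a cover with $J\le2(d+1)(3/\theta)^d\le(12/\theta)^d$. Put $C_1=12\cdot2^{2\lceil z\rceil+2}$ and $\eta_1=1/((1+z)\ln C_1)$.

\emph{Case $d\le\eta_1L$.} Take $\ell=\lceil z\rceil d$ and $\theta=C_1\eps^{1/(d+z)}$. Then $\theta\le1$ and $\theta/\sqrt\ell\lesssim\rho$. Also,
\[
J\binom{d+1+\ell}{\ell}\le(12/\theta)^d\,2^{(\lceil z\rceil+2)d}\le2^{-zd}\eps^{-d/(d+z)}\le d^{(1-z)/2}\eps^{-d/(d+z)}\le N^\star .
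\]

\emph{Case $d>\eta_1L$.} Now $\rho^2=\Theta(\Lambda/L)$, so $N^\star\gtrsim\eps^{-1}L^{-z/2}\gtrsim\eps^{-1/2}$. Use the unit ball alone, so that $J=\theta=1$. Let $\ell=\lfloor\eta_2L/\Lambda\rfloor$ for a small constant $\eta_2$. If $\ell<z$, then $\rho\gtrsim1$. Otherwise $\ell\ge\eta_2L/(2\Lambda)$, so $1/\sqrt\ell\lesssim\rho$, and
\[
\ln\binom{d+1+\ell}{\ell}\le\ell\ln\Big(e+\frac{2ed}{\ell}\Big)\le\frac{\eta_2L}{\Lambda}\ln\Big(\frac{4e}{\eta_2}\Lambda e^{\Lambda}\Big)\le\eta_2L\Big(2+\ln\frac{4e}{\eta_2}\Big)\le\frac L2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}
By Lemma~\ref{lem:stereo}, it suffices to prove Theorem~\ref{thm:sphere}.

For part 1, let $\nu$ be the empirical measure of $N$ independent samples from $\mu$. By~\eqref{eq:tensor}, the error is $O(\|\int u\,d(\mu-\nu)\|)$, whose expectation is $O(N^{-1/2})$.

For part 4, the functions $p\mapsto\|p-c\|^z$ on $\Sph^d$ are polynomials of degree at most $z/2$. These form a space of dimension at most $(d+2)^{z/2}$. Carath\'eodory's theorem gives a measure with that many atoms and no error.

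For part 3, note that $N^\star\ge\eps^{-1/(1+z)}L^{-z/2}\gtrsim1$. Start with $\nu=\mu$, and suppose $\nu$ has $n\ge C_2N^\star$ atoms, where $C_2$ is a large constant. Choose $N=\lceil n/2\rceil$ atoms $p_i$ of mass at most $2/n$, and put $a_i=n\nu(p_i)/2$. By Lemmas~\ref{lem:round} and~\ref{lem:parameters}, there is a partial coloring $x$ for which~\eqref{eq:round} holds with right side $\sqrt d\rho^z$. Replace each mass $\nu(p_i)$ by $(1+x_i)\nu(p_i)$.

This step preserves nonnegativity and total mass. It removes a constant fraction of the atoms and adds error $O(\sqrt d\rho^z/n)$. Repeat it until fewer than $C_2N^\star$ atoms remain. The errors are dominated by a geometric series, so their sum is $O(\sqrt d\rho^z/(C_2N^\star))=O(\eps/C_2)\le\eps$.

Part 2 follows from the same iteration, with $\rho$ replaced by $1$ and using only the first claim of Lemma~\ref{lem:round}.
\end{proof}

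\section{Matching Coreset Lower Bound}\label{sec:lower}

\begin{theorem}[\bf Coreset lower bound]\label{thm:lower}
For all $z\ge1$, $d\ge1$ and $\eps\in(0,1/2]$, we have $\Size_z(d,\eps)\gtrsim F_z(d,\eps)$.
\end{theorem}

We prove the theorem here when $z$ is not an even integer. The even case is simpler and appears in Appendix~\ref{sec:even}.

\subsection{Preparation}

\paragraph{Notations.}
A \emph{ground set} is a set $X=\{p_1,\dots,p_N\}$ of distinct points in $B(0,2)\subset\R^d$. For $\sigma\in\R^N$, let
\[
f_\sigma(c):=\sum_i\sigma_i\|p_i-c\|^z,\qquad \|f_\sigma\|:=\max_{\|c\|\le2}|f_\sigma(c)| .
\]
We call $\sigma$ a \emph{weak coloring} if $\|\sigma\|_\infty\le3$ and $\|\sigma\|_2^2\ge N/16$. The first lemma deals with arbitrary coreset weights, and it also lets us impose linear constraints of our choice.

\begin{lemma}[\bf Small coresets yield weak colorings]\label{lem:coloring}
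There is an absolute constant $\beta>0$ with the following property. Let $X$ be a ground set of size $N$, and suppose $\Size_z(d,\eps)\le\beta N$. Then every subspace $E\subseteq\R^N$ of codimension at most $\beta N$ contains a weak coloring $\sigma$ with $\|f_\sigma\|\lesssim\eps N$.
\end{lemma}

\begin{proof}
For $\chi\in\{0,1\}^N$, let $w_\chi\in\R_{\ge0}^N$ be the weight vector of an $\eps$-coreset of size at most $\beta N$ for the subset indicated by $\chi$. Put $\sigma_\chi=\chi-w_\chi$. Then $\|f_{\sigma_\chi}\|\le4^z\eps N$. Sending $c$ to infinity in~\eqref{eq:coreset} gives $\|w_\chi\|_1\le2N$.

Classify the vectors $\chi$ by the support of $w_\chi$ and by the integer parts of its entries. There are at most $(e/\beta)^{\beta N}(3e/\beta)^{\beta N}\le2^{N/20}$ classes when $\beta$ is small. Fix a largest class and a member $\chi_0$ of it. For any two members $\chi,\chi'$ of this class, $\sigma_\chi-\sigma_{\chi'}$ lies in the symmetric convex set
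\[
T=\{\sigma:\|\sigma\|_\infty\le2,\ \|f_\sigma\|\le2\cdot4^z\eps N\}.
\]

Let $\Pi$ be the projection onto $E^\perp$. By a volume comparison, $\Pi T$ can be covered by $17^{\beta N}\le2^{N/20}$ translates of $\frac18\Pi T$. One translate therefore contains $\Pi(\sigma_\chi-\sigma_{\chi_0})$ for at least $2^{0.9N}$ members $\chi$. A Hamming ball of radius $0.3N$ has at most $2^{0.89N}$ points. So two of these members, $\chi$ and $\chi'$, differ in at least $0.3N$ coordinates.

Let $\sigma'=\sigma_\chi-\sigma_{\chi'}\in T$. Since $w_\chi$ and $w_{\chi'}$ have the same support, $|\sigma'_i|=1$ for at least $(0.3-\beta)N\ge N/4$ indices. Also $\Pi\sigma'\in\frac14\Pi T$, so there is a $\tau\in\frac14T$ with $\sigma:=\sigma'-\tau\in E$. Now $\sigma\in\frac54T$, and $|\sigma_i|\ge1/2$ for at least $N/4$ indices. Thus $\sigma$ is the required weak coloring.
\end{proof}

\paragraph{Hard instance.}
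Let $d\ge2$ and $b=\lfloor d/2\rfloor$. Given distinct points $y_1,\dots,y_M$ in the unit ball of $\R^{d-b}$ and a radius $r\in(0,1]$, take the ground set
\begin{equation}\label{eq:instance}
p_{j,i}=(y_j,\,re_i),\qquad j\le M,\quad i\le b .
\end{equation}
Here $e_1,\dots,e_b$ is the standard basis of $\R^b$, and $N=Mb$. For $\sigma\in\R^N$, write $\sigma^{(i)}=(\sigma_{j,i})_{j\le M}$. Put $\alpha_\pm=2r^2(1\pm1/\sqrt b)$.

\begin{lemma}[\bf Opposite queries give a quadratic form]\label{lem:form}
Fix a sign $\varsigma\in\{-1,1\}$, and define
\[
A_{jl}=\big(\|y_j-\varsigma y_l\|^2+\alpha_+\big)^{z/2}-\big(\|y_j-\varsigma y_l\|^2+\alpha_-\big)^{z/2}.
\]
Every weak coloring $\sigma$ of~\eqref{eq:instance} satisfies
\[
6M\|f_\sigma\|\ge\Big|\sum_{i\le b}(\sigma^{(i)})^\top A\,\sigma^{(i)}\Big| .
\]
\end{lemma}

\begin{proof}
For $l\le M$ and $s\in\{-1,1\}^b$, consider the center $c_{l,s}=(\varsigma y_l,\,rs/\sqrt b)$. We have
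\[
\|p_{j,i}-c_{l,s}\|^2=\|y_j-\varsigma y_l\|^2+2r^2(1-s_i/\sqrt b).
\]
It follows that $f_\sigma(c_{l,-s})-f_\sigma(c_{l,s})=\sum_is_i(A\sigma^{(i)})_l$. Choosing the best $s$ gives $\sum_i|(A\sigma^{(i)})_l|\le2\|f_\sigma\|$ for every $l$. Sum over $l$ and use $|\sigma_{l,i}|\le3$.
\end{proof}

\begin{lemma}[\bf A hard block]\label{lem:block}
There is a constant $M_0$ with the following property. Let $B\ge1$, $d\ge2$ and $M_0\le M\le e^{Bd}$. Then there are a ground set of size $N=Mb$ and a subspace of codimension at most $\beta N/2$ in which every weak coloring satisfies
\[
\|f_\sigma\|\gtrsim\sqrt d\,\Big(1+\frac{\ln M}{\ln(e+d/\ln M)}\Big)^{-z/2}.
\]
The implied constant depends only on $z$ and $B$.
\end{lemma}

\begin{proof}
Let $a=\min\{d-b,\lfloor M^{1/(2z)}\rfloor\}$. We choose $y_1,\dots,y_M$ in the unit ball of $\R^a\subseteq\R^{d-b}$, and $r\le1$, so that the matrices $G_t=(e^{-t\|y_j-y_l\|^2})_{jl}$ satisfy
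\begin{equation}\label{eq:gram}
G_t\succeq\tfrac14I\ \text{ for all }t\ge r^{-2},\qquad\text{where}\quad r^{-2}\lesssim1+\frac{\ln M}{\ln(e+d/\ln M)} .
\end{equation}

First suppose that $a\le36\ln M$. Since $M\ge M_0$, this forces $a=d-b\ge d/2$. A maximal $e^{-2B}$-separated subset of the unit ball has at least $e^{2Ba}\ge M$ points; take $M$ of them. Put $r^{-2}=e^{4B}\ln(2M)$. For $t\ge r^{-2}$, the off-diagonal entries of $G_t$ are at most $1/(2M)$, so $G_t\succeq\frac12I$. As $d\le72\ln M$, this gives~\eqref{eq:gram}.

Now suppose that $a>36\ln M$. By Hoeffding's inequality and a union bound, there are vectors $y_j\in\{\pm1/\sqrt a\}^a$ with
\[
|\langle y_j,y_l\rangle|\le\sqrt{6\ln M/a}\le(\ln M/a)^{1/4}\qquad(j\ne l).
\]
Let $m_0=\lceil8\ln M/\ln(a/\ln M)\rceil$. The matrices $Y_m=(\langle y_j,y_l\rangle^m)_{jl}$ are positive semidefinite. For $m\ge m_0$ their off-diagonal entries have absolute value at most $M^{-2}$, so $Y_m\succeq\frac12I$. Moreover,
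\[
G_t=\sum_{m\ge0}e^{-2t}\frac{(2t)^m}{m!}\,Y_m .
\]
For $t\ge2m_0$, Chebyshev's inequality shows that the terms with $m\ge m_0$ carry at least half of the Poisson weight. Thus $G_t\succeq\frac14I$, and we take $r^{-2}=2m_0$. If $a=d-b$, then $\ln(a/\ln M)\gtrsim\ln(e+d/\ln M)$. Otherwise $m_0=O(1)$. In both cases~\eqref{eq:gram} holds.

Use these points in~\eqref{eq:instance}. Impose the constraints $\sum_j\sigma_{j,i}q(y_j)=0$ for every $i\le b$ and every polynomial $q$ on $\R^a$ of degree at most $z$. Their number is at most $b(a+1)^z\le2^zb\sqrt M\le\beta N/2$.

Let $A$ be the matrix of Lemma~\ref{lem:form} with $\varsigma=1$. Under the constraints, the polynomial terms in~\eqref{eq:mixture} vanish, and
\[
\sum_i(\sigma^{(i)})^\top A\sigma^{(i)}=-\kappa\int_0^\infty\big(e^{-t\alpha_-}-e^{-t\alpha_+}\big)\sum_i(\sigma^{(i)})^\top G_t\,\sigma^{(i)}\,\frac{dt}{t^{1+z/2}} .
\]
The integrand is nonnegative for every $t$. For $t\in[r^{-2},2r^{-2}]$, we have $e^{-t\alpha_-}-e^{-t\alpha_+}\ge4e^{-8}/\sqrt b$, and the sum over $i$ is at least $\|\sigma\|_2^2/4\ge Mb/64$. So the integral is $\Omega(r^zM\sqrt b)$. Lemma~\ref{lem:form} now gives $\|f_\sigma\|\gtrsim\sqrt d\,r^z$.
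\end{proof}

In small dimensions we will combine many blocks. The following lemma keeps them from interfering.

\begin{lemma}[\bf Vanishing moments give decay]\label{lem:decay}
Let $\sigma$ be a vector on a ground set of size $N$, with $\|\sigma\|_\infty\le3$. Suppose $\sum_i\sigma_iq(p_i)=0$ for every polynomial $q$ of degree at most $\ell=\lceil z\rceil+2d$. Then $|f_\sigma(c)|\lesssim N(2/\|c\|)^{2d}$ whenever $\|c\|\ge4$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be the angle between $p$ and $c$. Then $\|p-c\|^z=\|c\|^zg(\|p\|/\|c\|)$, where
\[
g(\zeta)=(1-\zeta e^{\mathrm i\vartheta})^{z/2}(1-\zeta e^{-\mathrm i\vartheta})^{z/2}.
\]
The function $g$ is analytic and bounded by $2^z$ in the unit disk, so its Taylor coefficients are at most $2^z$ in absolute value. The $m$-th term of the resulting series is a homogeneous polynomial of degree $m$ in $p$. The terms with $m\le\ell$ therefore cancel in $f_\sigma(c)$, and
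\[
|f_\sigma(c)|\le3N\,2^z\|c\|^z\sum_{m>\ell}(2/\|c\|)^m\lesssim N(2/\|c\|)^{\ell+1-z}\le N(2/\|c\|)^{2d}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower} when $z$ is not an even integer}

\begin{proof}
Since $\Size_z\ge1$ and $F_z\le\eps^{-2}$, we may assume that $\eps$ is smaller than a suitable constant. We distinguish three ranges of $d$, using small constants $\eta_1$ and $\eta_0$ that are chosen in this order.

\medskip\noindent\emph{Case 1: $d\le\eta_1L$.}
Let $\ell=\lceil z\rceil+2d$ and $M=\lceil e^{B_1d}\rceil$. Choose the constant $B_1$ so large that $M\ge M_0$ and $2^{d+\ell}\le\beta M/2$. For $d\ge2$, Lemma~\ref{lem:block} gives a block of $N_1=Mb$ points and a subspace of codimension at most $\beta N_1/2$ in which all weak colorings satisfy
\begin{equation}\label{eq:blockhard}
\|f_\sigma\|\ge\eta\,d^{(1-z)/2}
\end{equation}
for a constant $\eta>0$. For $d=1$, take any fixed $N_1=M$ distinct points of $[-1,1]$. The function $|p-c|^z$ is not analytic at $c=p$, so $\|f_\sigma\|>0$ for all $\sigma\ne0$. Then~\eqref{eq:blockhard} follows by compactness. In both cases $N_1\le e^{Cd}$.

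We further require that $\sigma$ annihilate all polynomials of degree at most $\ell$. This adds at most $2^{d+\ell}\le\beta N_1/2$ constraints.

Let $R\ge8$ be a large constant, and let $\lambda\ge1$. The ball $B(0,R\lambda)$ contains $\lceil\lambda^d\rceil$ points at mutual distance at least $R$. Place a translate of the block at each of them, and impose the above constraints on every translate. The union has $N=\lceil\lambda^d\rceil N_1$ points, and there are at most $\beta N$ constraints.

Let $\sigma$ be a weak coloring of the union that satisfies the constraints. By averaging, it restricts to a weak coloring of some block. By~\eqref{eq:blockhard}, this block contributes at least $\eta d^{(1-z)/2}$ in absolute value at some $c$ within distance $2$ of its center.

For $h\ge0$, at most $(5\cdot2^h)^d$ other blocks have their centers at distance between $2^hR$ and $2^{h+1}R$ from this center. Each of these centers is at distance at least $2^{h-1}R$ from $c$. By Lemma~\ref{lem:decay}, the other blocks together contribute at most
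\[
CN_1\sum_{h\ge0}(5\cdot2^h)^d\Big(\frac4{2^hR}\Big)^{2d}\le2CN_1\Big(\frac{80}{R^2}\Big)^d\le\frac\eta2\,d^{(1-z)/2},
\]
provided the constant $R$ is large enough.

Now scale everything by $1/(R\lambda)$. The union becomes a ground set, and all weak colorings that satisfy the constraints have $\|f_\sigma\|\gtrsim d^{(1-z)/2}\lambda^{-z}$. For a small constant $\eta_2$, choose $\lambda$ by
\[
\lambda^{d+z}=\frac{\eta_2\,d^{(1-z)/2}}{\eps N_1}.
\]
We have $\lambda\ge1$ if $\eta_1$ is small enough, since $N_1\le e^{Cd}$. Then $\eps N\le2\eta_2d^{(1-z)/2}\lambda^{-z}$, so the conclusion of Lemma~\ref{lem:coloring} fails. Hence $\Size_z(d,\eps)>\beta N$. Finally, $\lambda\le\eps^{-1/(d+z)}$, and so
\[
N\ge\lambda^dN_1=\eta_2d^{(1-z)/2}\eps^{-1}\lambda^{-z}\ge\eta_2d^{(1-z)/2}\eps^{-d/(d+z)}\gtrsim N^\star .
\]

\medskip\noindent\emph{Case 2: $\eta_1L<d\le\eta_0\eps^{-2}$.}
Here $d\ge2$, $\rho^2=\Theta(\Lambda/L)$ and $\rho\lesssim1$. For a small constant $\eta_3$, let
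\[
M=\Big\lfloor\frac{\eta_3\,\rho^z}{\eps\sqrt d}\Big\rfloor .
\]
Then $\ln M\le L\le d/\eta_1$. We check that $M\ge M_0$. If $d\le1/\eps$, then $M+1\gtrsim\eta_3\eps^{-1/2}L^{-z/2}$, which is large for small $\eps$. If $d>1/\eps$, then $\rho\gtrsim1$ and $M+1\gtrsim\eta_3/\sqrt{\eta_0}$, which is large when $\eta_0$ is chosen after $\eta_3$.

Apply Lemma~\ref{lem:block} with $B=1/\eta_1$. The function $s\mapsto s/\ln(e+d/s)$ is increasing. So every weak coloring in the subspace of that lemma has
\[
\|f_\sigma\|\gtrsim\sqrt d\,(1+L/\Lambda)^{-z/2}\gtrsim\sqrt d\rho^z,
\]
with a constant that does not depend on $\eta_3$. On the other hand, $\eps N=\eps Mb\le\eta_3\sqrt d\rho^z$. For small $\eta_3$ the conclusion of Lemma~\ref{lem:coloring} fails, and $\Size_z(d,\eps)>\beta N\gtrsim N^\star$.

\medskip\noindent\emph{Case 3: $d>\eta_0\eps^{-2}$.}
The function $\Size_z$ is nondecreasing in $d$. Case 2 in dimension $\lfloor\eta_0\eps^{-2}\rfloor$, where $\rho\gtrsim1$, gives $\Size_z(d,\eps)\gtrsim\eps^{-2}$.
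\end{proof}

\section{Smaller Coresets with Points Outside the Dataset}\label{sec:free}

In this section $z=1$.

\begin{theorem}[\bf Coresets with arbitrary points]\label{thm:free}
For every $d$, every finite $P\subset\R^d$ and every $\eps\in(0,1/2]$, there is a positively weighted set $S\subset\R^d$ of size $O(\eps^{-3/2}\sqrt{\ln(1/\eps)})$ that satisfies~\eqref{eq:coreset} with $z=1$.
\end{theorem}

\paragraph{Notations.}
We work on $\Sph^d$. For a proper subspace $U\subset\R^{d+1}$, let $p_U$ be the projection of $p$ onto $U$, and let $r(p)=\|p-p_U\|$. Write a center as $c=a+su$, where $a\in U$ and $u\perp U$ is a unit vector. By continuity, it suffices to consider $s\in(0,1]$. Put
\[
Q_c(p):=\sqrt{\|p-a\|^2+s^2},\qquad g_{a,s}(p):=\frac{s}{Q_c(p)} .
\]
Then $Q_c(p)\ge\sqrt{r(p)^2+s^2}$ and $\|p-c\|^2=Q_c(p)^2-2s\langle p,u\rangle$. For $|y|\le1$ we have $|\sqrt{1-y}-1+y/2|\le y^2/2$. Taking $y=2s\langle p,u\rangle/Q_c(p)^2$ gives
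\begin{equation}\label{eq:taylor}
\big|\,\|p-c\|-Q_c(p)+\langle p,u\rangle g_{a,s}(p)\,\big|\le\frac{2s^2\langle p,u\rangle^2}{Q_c(p)^3}\le\frac{2\langle p,u\rangle^2}{r(p)} .
\end{equation}
The last fraction is read as $0$ when $r(p)=0$.

\begin{lemma}[\bf Reduction to dimension $O(L/\eps)$]\label{lem:dimension}
For every measure $\mu$ on $\Sph^d$, there is a subspace $U$ of dimension $O(L/\eps)$ such that either $U=\R^{d+1}$, or $|\int(\|p-c\|-Q_c(p))\,d\mu(p)|\le4\eps$ for all $c\in\Sph^d$.
\end{lemma}

\begin{proof}
We first approximate the functions $g_{a,s}$, which do not depend on $U$. We have
\[
g_{a,s}(p)=\int_0^\infty e^{-t\|p-a\|^2}w_s(t)\,dt,\qquad w_s(t)=\frac{s\,e^{-ts^2}}{\sqrt{\pi t}},
\]
and $w_s$ is a probability density. Let $W=\sum_{j=0}^{\lceil\log_2(1/\eps)\rceil}w_{2^{-j}}$. Then $w_s\le2W$ for all $s\in[\eps,1]$.

In the space of $\mathcal H$-valued functions of $t$ with the measure $W(t)\,dt$, let $\Phi(p)=(\phi_t(p))_t$. Then $\|\Phi(p)\|^2\lesssim L$. Also $g_{a,s}(p)=\langle\Phi(p),v\rangle$ for $v=(w_s(t)\phi_t(a)/W(t))_t$, and $\|v\|^2\le2$ when $s\in[\eps,1]$. The operator $\int\Phi(p)\otimes\Phi(p)\,d\mu$ has trace $O(L)$, so only $O(L/\eps)$ of its eigenvalues exceed $\eps$. Project $v$ onto their eigenvectors. This gives a function space $\mathcal F$ of dimension $O(L/\eps)$ that contains, for each $a$ and each $s\in[\eps,1]$, a function $h$ with
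\[
\int(g_{a,s}-h)^2\,d\mu\le2\eps .
\]

Start with $U=\{\int p\,h(p)\,d\mu:h\in\mathcal F\}$. As long as some unit vector $u\perp U$ satisfies $\int\langle p,u\rangle^2/r(p)\,d\mu>\eps$, add $u$ to $U$. Each step lowers $\int r\,d\mu\le1$ by at least $\eps/2$, because $r-\sqrt{r^2-y^2}\ge y^2/(2r)$. So there are at most $2/\eps$ steps.

For the final $U$, the right side of~\eqref{eq:taylor} integrates to at most $2\eps$. It remains to bound the linear term. If $s<\eps$, then $|\langle p,u\rangle|\,g_{a,s}(p)\le s<\eps$. If $s\ge\eps$, take $h\in\mathcal F$ as above. We have $\int\langle p,u\rangle h\,d\mu=0$ because $u\perp U$, and $\int\langle p,u\rangle^2d\mu\le\eps$ because $r\le1$. By the Cauchy--Schwarz inequality,
\[
\Big|\int\langle p,u\rangle g_{a,s}\,d\mu\Big|=\Big|\int\langle p,u\rangle(g_{a,s}-h)\,d\mu\Big|\le\sqrt2\,\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
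Assume $|P|\ge2$. By Lemma~\ref{lem:stereo}, it suffices to find an $O(\eps)$-approximation of the stated size for a given measure $\mu$ on $\Sph^d$. An atom at the north pole can be moved by $\eps$, at an additional error of at most $\eps$.

Let $U$ be given by Lemma~\ref{lem:dimension}, and let $q=\lceil1/\eps\rceil$. If $\dim U^\perp<q$, then $d=O(L/\eps)$, and part 2 of Theorem~\ref{thm:sphere} already gives the result. Otherwise, choose orthonormal vectors $e_1,\dots,e_q\in U^\perp$.

The number $Q_c(p)$ is the distance between the unit vectors $(p_U,r(p),0)$ and $(a,0,s)$ of $U\times\R^2$. Apply part 2 of Theorem~\ref{thm:sphere} on the unit sphere of this space. It gives a measure $\nu$ on $n=O(\eps^{-3/2}\sqrt L)$ atoms of $\mu$ with $|\int Q_c\,d(\mu-\nu)|\le\eps$ for all $c$.

Split $\nu$ into $q$ pieces of mass $1/q$, with at most $n+q$ atoms in total. Replace each atom $p$ of the $j$-th piece by the two points $p_U\pm r(p)e_j\in\Sph^d$, each carrying half of its mass. Call the resulting measure $\nu'$.

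Both new points have the same value of $Q_c$ as $p$, and their linear terms in~\eqref{eq:taylor} cancel. The remainder for each of them is at most $2\langle e_j,u\rangle^2$. Hence
\[
\Big|\int\|p-c\|\,d\nu'-\int Q_c\,d\nu\Big|\le\frac2q\sum_{j\le q}\langle e_j,u\rangle^2\le2\eps .
\]
Together with Lemma~\ref{lem:dimension}, this shows that $\nu'$ is a $7\eps$-approximation of $\mu$.
\end{proof}

\section{Conclusion}

We determined the optimal coreset size for \onezC{} up to a constant factor, for every power $z\ge1$, every dimension and every accuracy. For \oneMedian{} in high dimension, we also showed that points outside the dataset reduce the size polynomially.

Two problems remain open. The first is to attain the optimal size in polynomial time when $d$ is part of the input; the subspace in Lemma~\ref{lem:singular} comes from a minimax argument over all centers. The second is to find the optimal exponent for coresets with arbitrary points. Our lower bound applies to subsets only, and we do not know whether the exponent $3/2$ in Theorem~\ref{thm:free} can be lowered.

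\begin{thebibliography}{99}\small
\bibitem{AS24} P. Afshani and C. Schwiegelshohn. Optimal coresets for low-dimensional geometric median. In \emph{ICML}, PMLR 235:262--270, 2024.
\bibitem{Ale90} R. Alexander. Geometric methods in the study of irregularities of distribution. \emph{Combinatorica}, 10:115--136, 1990.
\bibitem{BBH20} D. Baker, V. Braverman, L. Huang, S. H.-C. Jiang, R. Krauthgamer, and X. Wu. Coresets for clustering in graphs of bounded treewidth. In \emph{ICML}, 2020.
\bibitem{BR23} R. Bozzai and T. Rothvoss. Stronger coreset bounds for kernel density estimators via chaining. arXiv:2310.08548, 2023.
\bibitem{CKP26} A. Carmel, R. Krauthgamer, and N. Petruschka. Optimal stable coresets for geometric median via uniform sampling. arXiv:2606.30348, 2026.
\bibitem{CLSS22} V. Cohen-Addad, K. G. Larsen, D. Saulpic, and C. Schwiegelshohn. Towards optimal lower bounds for $k$-median and $k$-means coresets. In \emph{STOC}, 2022.
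\bibitem{CSS21} V. Cohen-Addad, D. Saulpic, and C. Schwiegelshohn. Improved coresets and sublinear algorithms for power means in Euclidean spaces. In \emph{NeurIPS}, 2021.
\bibitem{HM04} S. Har-Peled and S. Mazumdar. On coresets for $k$-means and $k$-median clustering. In \emph{STOC}, 2004.
\bibitem{HHLX26} J. Hu, L. Huang, J. Li, and B. Xu. Tight coreset bounds for $(k,z)$-clustering in Euclidean and doubling metrics. arXiv:2610.34373, 2026.
\bibitem{HHHW23} L. Huang, R. Huang, Z. Huang, and X. Wu. On coresets for clustering in small dimensional Euclidean spaces. arXiv:2302.13737, 2023.
\bibitem{HLW24} L. Huang, J. Li, and X. Wu. On optimal coreset construction for Euclidean $(k,z)$-clustering. In \emph{STOC}, 2024.
\bibitem{KL19} Z. Karnin and E. Liberty. Discrepancy, coresets, and sketches in machine learning. In \emph{COLT}, 2019.
\bibitem{LN23} L. Li and A. Nikolov. On the gap between hereditary discrepancy and the determinant lower bound. \emph{SIAM J. Discrete Math.}, 38, 2024.
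\bibitem{Mat96} J. Matou\v{s}ek. Improved upper bounds for approximation by zonotopes. \emph{Acta Math.}, 177:55--73, 1996.
\bibitem{PT18} J. M. Phillips and W. M. Tai. Near-optimal coresets of kernel density estimates. In \emph{SoCG}, 2018.
\bibitem{Rot17} T. Rothvoss. Constructive discrepancy minimization for convex sets. In \emph{FOCS}, 2014. Numbering as in arXiv:1404.0339.
\bibitem{Sid67} Z. \v{S}id\'ak. Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.}, 62:626--633, 1967.
\bibitem{SW18} C. Sohler and D. P. Woodruff. Strong coresets for $k$-median and subspace approximation: Goodbye dimension. In \emph{FOCS}, 2018.
\bibitem{Tai22} W. M. Tai. Optimal coreset for Gaussian kernel density estimation. In \emph{SoCG}, 2022.
\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:lower} for Even $z$}\label{sec:even}

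\begin{proof}
Let $z=2m$. We may assume that $\eps$ is small and $d\ge2m$, since otherwise $F_z=O(1)$. By monotonicity in $d$, it suffices to prove the bound $\Omega(\min\{d^m,\sqrt d/\eps\})$ for $d\le\eta_0\eps^{-2}$, where $\eta_0$ is a small constant.

We use the instance~\eqref{eq:instance} with $r=1$. If $m=1$, let $M_{\max}=1$ and let $y_1$ be a unit vector. If $m\ge2$, let $q=\lfloor b/(m-1)\rfloor$ and $M_{\max}=q^{m-1}$. In that case take any $M\le M_{\max}$ distinct vectors of the form
\[
y=\frac{(e_{i_1},\dots,e_{i_{m-1}})}{\sqrt{m-1}},\qquad i_1,\dots,i_{m-1}\le q,
\]
where $e_1,\dots,e_q$ is the standard basis of $\R^q$. In both cases $M_{\max}b\gtrsim d^m$.

Let $Y_h=(\langle y_j,y_l\rangle^h)_{jl}$. We claim that $Y_{m-1}\succeq\Omega(1)\cdot I$. This is clear for $m=1$. For $m\ge2$, the inner product $\langle y_j,y_l\rangle$ is the average of $m-1$ indicators, each recording that one index agrees. Expanding its $(m-1)$-th power gives a nonnegative combination of positive semidefinite matrices. The product of all $m-1$ indicators contributes the identity matrix, which proves the claim.

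Apply Lemma~\ref{lem:form} with $\varsigma=-1$. Then
\[
A_{jl}=\Big(4+\frac2{\sqrt b}+2\langle y_j,y_l\rangle\Big)^m-\Big(4-\frac2{\sqrt b}+2\langle y_j,y_l\rangle\Big)^m .
\]
This is a nonnegative combination of $Y_0,\dots,Y_{m-1}$, and the coefficient of $Y_{m-1}$ is $m2^{m+1}/\sqrt b$. So $A\succeq\Omega(1/\sqrt b)\cdot I$, and every weak coloring satisfies $\|f_\sigma\|\gtrsim\sqrt d$.

Choose $M=\min\{M_{\max},\lfloor\eta/(\eps\sqrt d)\rfloor\}$ for a small constant $\eta$. We have $M\ge1$ if $\eta_0\le\eta^2$. Since $\eps N=\eps Mb\le\eta\sqrt d$, the conclusion of Lemma~\ref{lem:coloring} fails for $E=\R^N$. Hence
\[
\Size_z(d,\eps)>\beta Mb\gtrsim\min\{d^m,\sqrt d/\eps\}.\qedhere
\]
\end{proof}

\end{document}
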